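# A short proof of the mean-field limit for neuronal networks with random delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Touboul's theorem that multi-population networks with noisy synapses and random delays converge to a McKean–Vlasov equation with distributed delays. One contraction estimate, uniform in the network size, constructs the network and its limit and bounds the distance between them. Applied to two consecutive sizes, it also gives almost sure and quenched convergence, using only second moments and pairwise independence of the delays. The mean-square rate and the convergence in law are obtained under the original hypotheses. The almost sure statements require that no population be extremely small, and $(\log N)^{2+\varepsilon}$ neurons out of $N$ suffice. An example shows that they are false without some condition of this kind.

## Introduction

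A signal needs time to travel from one neuron to another, and this time varies from pair to pair. Touboul [12] modeled this variability by a random array of delays in a network with intrinsic and synaptic noise. His main result, [12, Theorem 2], states that each neuron converges almost surely and in law to the solution of a McKean–Vlasov equation with distributed delays. The mean-square error is at most a constant divided by the size of the smallest population.

The proof in [12] follows the coupling method of McKean and Sznitman [7, 10]. It quotes well-posedness of the network, proves a moment bound, and constructs the limit through a six-term estimate. It then compares the two systems through an eight-term estimate and Gronwall's lemma. Quiñinao and Touboul [9] use the same scheme for random connectivities. Mehri, Scheutzow, Stannat and Zangeneh [8] treat monotone coefficients and jumps, and construct the limit by Euler approximation.

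A more economical approach, due to Tanaka [11], regards the particle system and its limit as two instances of one fixed-point problem. It was developed by Coghi, Deuschel, Friz and Maurelli [3], and for network interactions by Chaintron and Diez [2]. In its elementary form it is pathwise and needs additive noise, which excludes the synaptic noise of [12].

There is a further difficulty. An error of order $1/N$ is not summable, so the estimate proved in [12] gives almost sure convergence only along subsequences. The usual remedy is to repeat the comparison with fourth moments. This needs more than the pairwise independence assumed in [12, Section 1].

Here we prove a single Lipschitz estimate, valid for every size $N\le\infty$. It replaces the two well-posedness arguments, the moment bound and the Gronwall comparison. It also shows that adding a neuron to a population of size $k$ moves every trajectory by $O(1/k)$ in $L^2$. The squared error therefore has summable increments in $N$, and higher moments are not needed. Beyond elementary probability, we use only Itô's isometry, Doob's $L^2$ inequality and Banach's fixed point theorem.

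The coupling and the variance computation are classical [7, 10], the weighted norm is Bielecki's [1], and the common fixed-point formulation is inspired by [11, 3]. The last step adapts a principle behind the strong laws of Davenport, Erdős and LeVeque [4] and Lyons [6]: a slowly varying sequence that is small in mean square converges almost surely. We do not know of an earlier use of it for interacting diffusions.

The proof occupies Sections 2 and 3.1. Sections 3.2 and 4 discuss the scope of the theorem and are not needed for it.

## 1. Setting of the model

Neuron $i\ge1$ belongs to population $p(i)\in\{1,\dots,P\}$, and every population is infinite. The network of size $N$ consists of the first $N$ neurons. We write
$$N_\gamma=\#\{j\le N:p(j)=\gamma\},\qquad n(N)=\min_\gamma N_\gamma .$$
Let $j_\gamma$ be the first neuron of population $\gamma$. We consider sizes $N\ge N_0:=\max_\gamma j_\gamma$, and fix a horizon $T>0$ and a maximal delay $\tau$.

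The *input* $\xi^i$ of neuron $i$ consists of a continuous initial path $\zeta^i:[-\tau,0]\to\mathbb R^d$ and of standard multidimensional Brownian motions $W^i,B^{i1},\dots,B^{iP}$. All these objects are independent. The law of $\zeta^i$ depends only on $p(i)$, and $\mathbb E|\zeta^i_0|^2<\infty$.

The delays $\boldsymbol\tau=(\tau_{ij})$ take values in $[0,\tau]$ and satisfy the following hypothesis.

* **(D)** The array $\boldsymbol\tau$ is independent of the inputs. For each $i$, the variables $(\tau_{ij})_{j\ne i}$ are pairwise independent, and $\tau_{ij}$ has law $\eta_{p(i)p(j)}$.

Different rows may be correlated in any way. The delays and the initial paths are $\mathcal F_0$-measurable. The expectation $\mathbb E$ and the $L^2$ norm $\|\cdot\|_2$ are taken over all the randomness, delays included. Matrices carry the Frobenius norm.

With $\alpha=p(i)$, the network equations are
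$$
\begin{aligned}
dX^{i,N}_t={}&f_\alpha(t,X^{i,N}_t)\,dt+g_\alpha(t,X^{i,N}_t)\,dW^i_t\\
&+\sum_{\gamma=1}^P\frac1{N_\gamma}\sum_{\substack{j\le N\\p(j)=\gamma}}\Big(b_{\alpha\gamma}(X^{i,N}_t,X^{j,N}_{t-\tau_{ij}})\,dt+\beta_{\alpha\gamma}(X^{i,N}_t,X^{j,N}_{t-\tau_{ij}})\,dB^{i\gamma}_t\Big),
\end{aligned}\tag{1}
$$
with $X^{i,N}=\zeta^i$ on $[-\tau,0]$. We impose (1) for **all** $i\ge1$. Neurons with $i>N$ receive signals but send none, so they do not affect the network. This convention places all sizes in the same space.

The coefficients are measurable and satisfy the hypotheses of [12]:

* **(H1)** $f_\alpha$ and $g_\alpha$ are $K$-Lipschitz in $x$, uniformly in $t$.
* **(H2)** $b_{\alpha\gamma}$ and $\beta_{\alpha\gamma}$ are Lipschitz.
* **(H3)** $b_{\alpha\gamma}$ and $\beta_{\alpha\gamma}$ are bounded.
* **(H4)** $x\cdot f_\alpha(t,x)+\frac12|g_\alpha(t,x)|^2\le K(1+|x|^2)$.

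We gather the coefficients in a block matrix and the integrators in a column vector:
$$h_{\alpha\gamma}(t,x,y)=\Big[\ \tfrac1Pf_\alpha(t,x)+b_{\alpha\gamma}(x,y)\ \Big|\ \tfrac1Pg_\alpha(t,x)\ \Big|\ \beta_{\alpha\gamma}(x,y)\ \Big],\qquad M^{i\gamma}_t=(t,W^i_t,B^{i\gamma}_t).$$
Hypothesis (H4) at $x=0$ gives $|g_\alpha(t,0)|^2\le2K$. At unit vectors, together with (H1), it gives $|f_\alpha(t,0)|\le3K$. Hence, for some $\Lambda>0$,
$$|h_{\alpha\gamma}(t,0,y)|\le\Lambda,\qquad |h_{\alpha\gamma}(t,x,y)-h_{\alpha\gamma}(t,x',y')|\le\Lambda\big(|x-x'|+\min(1,|y-y'|)\big).\tag{2}$$
Nothing else about the coefficients will be used.

The mean-field equations, driven by the same inputs, are
$$d\bar X^i_t=\sum_{\gamma=1}^P\Big(\iint h_{\alpha\gamma}(t,\bar X^i_t,z_{t-u})\,m^\gamma(dz)\,\eta_{\alpha\gamma}(du)\Big)\,dM^{i\gamma}_t,\tag{3}$$
with $\bar X^i=\zeta^i$ on $[-\tau,0]$. Here $m^\gamma$ is the law of the path $\bar X^{j_\gamma}$. The equations of indices $j_1,\dots,j_P$ form the closed McKean–Vlasov system of [12].

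## 2. Well-posedness of the network and mean-field equations

For a family $Y=(Y^i)$ of continuous processes and a family $H=(H^{i\gamma})$ of progressively measurable integrands, put
$$\|Y\|_\lambda=\sup_{i,\ 0\le t\le T}e^{-\lambda t}\Big\|\sup_{0\le s\le t}|Y^i_s|\Big\|_2,\qquad [H]_\lambda=\sup_{i,\gamma,\ 0\le t\le T}e^{-\lambda t}\|H^{i\gamma}_t\|_2,$$
where $\lambda=8\Lambda^2P^2(\sqrt T+2)^2$. Define $(IH)^i_t=\sum_\gamma\int_0^tH^{i\gamma}_s\,dM^{i\gamma}_s$ for $t\ge0$, and $(IH)^i_t=0$ for $t\le0$.

Use Cauchy–Schwarz for the time integral, and Doob's inequality and Itô's isometry for the Brownian integral. This gives
$$\Big\|\sup_{s\le t}|(IH)^i_s|\Big\|_2\le(\sqrt T+2)\sum_\gamma\Big(\int_0^t\|H^{i\gamma}_s\|_2^2\,ds\Big)^{1/2}\le\frac{P(\sqrt T+2)}{\sqrt{2\lambda}}\,e^{\lambda t}\,[H]_\lambda .$$
By the choice of $\lambda$,
$$\|IH\|_\lambda\le\frac1{4\Lambda}[H]_\lambda.\tag{4}$$

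Let $\mathcal S$ be the complete metric space of families $Y$ of continuous adapted processes with $Y^i=\zeta^i$ on $[-\tau,0]$ and $\|Y\|_\lambda<\infty$. It contains the family $\hat\zeta$ given by $\hat\zeta^i_t=\zeta^i_{\min(t,0)}$. For $Y\in\mathcal S$, let $m_Y^\gamma$ be the law of $Y^{j_\gamma}$, and define the averages
$$
\begin{aligned}
A_N(Y)^{i\gamma}_t&=\frac1{N_\gamma}\sum_{j\le N,\ p(j)=\gamma}h_{\alpha\gamma}(t,Y^i_t,Y^j_{t-\tau_{ij}}),\\
A_\infty(Y)^{i\gamma}_t&=\iint h_{\alpha\gamma}(t,Y^i_t,z_{t-u})\,m^\gamma_Y(dz)\,\eta_{\alpha\gamma}(du).
\end{aligned}
$$
They are progressively measurable, because the delays are $\mathcal F_0$-measurable. By (2), they are bounded by $\Lambda(1+|Y^i_t|)$. Thus (4) shows that
$$\Phi_N(Y)=\hat\zeta+IA_N(Y),\qquad N_0\le N\le\infty,$$
maps $\mathcal S$ into itself. Equation (1) reads $X^N=\Phi_N(X^N)$, and equation (3) reads $\bar X=\Phi_\infty(\bar X)$. We therefore also write $X^\infty$ for $\bar X$.

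**Lemma 1.** *For $N_0\le N\le\infty$, the map $\Phi_N$ is $\frac12$-Lipschitz on $\mathcal S$.*

*Proof.* Let $Y,Z\in\mathcal S$ and $\Delta^j_t=\sup_{0\le s\le t}|Y^j_s-Z^j_s|$. The initial paths agree, so $|Y^j_{t-u}-Z^j_{t-u}|\le\Delta^j_t$ for every $u\in[0,\tau]$. By (2),
$$|A_N(Y)^{i\gamma}_t-A_N(Z)^{i\gamma}_t|\le\Lambda(\Delta^i_t+R),$$
where $R$ is an average of the variables $\Delta^j_t$ if $N<\infty$, and $R=\mathbb E\Delta^{j_\gamma}_t$ if $N=\infty$. In both cases $\|R\|_2\le\sup_j\|\Delta^j_t\|_2$. Hence $[A_N(Y)-A_N(Z)]_\lambda\le2\Lambda\|Y-Z\|_\lambda$, and (4) concludes. ∎

**Theorem 1.** *Equations (1) and (3) have unique solutions in $\mathcal S$. For $N_0\le N,N'\le\infty$,*
$$\|X^N-X^{N'}\|_\lambda\le\frac1{2\Lambda}\big[A_N(X^{N'})-A_{N'}(X^{N'})\big]_\lambda.\tag{5}$$
*The processes $\bar X^i$ and the array $\boldsymbol\tau$ are mutually independent, and $\bar X^i$ has law $m^{p(i)}$.*

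*Proof.* Banach's theorem gives existence and uniqueness. By Lemma 1,
$$\|X^N-X^{N'}\|_\lambda\le\tfrac12\|X^N-X^{N'}\|_\lambda+\|\Phi_N(X^{N'})-\Phi_{N'}(X^{N'})\|_\lambda,$$
so (5) follows from (4).

Consider the following property of a family $Y$: each $Y^i$ is almost surely a measurable function of $\xi^i$, and the law of $(\xi^i,Y^i)$ depends only on $p(i)$. It holds for $\hat\zeta$. It is preserved by $\Phi_\infty$, because $A_\infty(Y)^{i\gamma}_t$ is a deterministic function of $(t,Y^i_t)$, the same for all $i$ in one population. It passes to the limit $\bar X$ of the iterates, which proves the last assertion. ∎

*Remark.* Uniqueness holds among all continuous adapted solutions $Y$, since these belong to $\mathcal S$. Indeed, let $Z$ be $Y^i-\zeta^i_0$ stopped when its norm reaches a given level. Then (4) gives $\|Z\|_\lambda\le\frac14(1+\|\zeta^i_0\|_2+\|Z\|_\lambda)$, which bounds $\|Z\|_\lambda$ uniformly in $i$ and in the level. The whole section also applies to the closed subsystems given by $i\le N$ in (1) and by $i\in\{j_1,\dots,j_P\}$ in (3).

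## 3. Convergence of the network

### 3.1 Mean-square, almost sure and quenched convergence

For the almost sure statements we assume
$$\sum_{N\ge N_0}\frac1{N\sqrt{n(N)}}<\infty.\tag{G}$$
This is automatic for one population, and for populations with positive limiting proportions as in [9]. It holds whenever $n(N)\ge(\log N)^{2+\varepsilon}$ for large $N$. No such condition is stated in [12], but Section 4.1 shows that one is needed.

**Theorem 2.** *Assume (H1)–(H4) and (D). Fix $i\ge1$ and let*
$$u_N=\sup_{-\tau\le t\le T}|X^{i,N}_t-\bar X^i_t|.$$

*(i) For every $N\ge N_0$,*
$$\mathbb E[u_N^2]\le\frac{e^{2\lambda T}}{\min_\gamma N_\gamma}.$$
*In particular, the law of $X^{i,N}$ converges to $m^{p(i)}$.*

*(ii) Under (G), almost surely $u_N\to0$ and $\mathbb E[u_N^2\mid\boldsymbol\tau]\to0$.*

*Proof.* (i) We apply (5) to the sizes $N$ and $\infty$. Fix $\gamma$ and $t$, and write
$$A_N(\bar X)^{i\gamma}_t-A_\infty(\bar X)^{i\gamma}_t=\frac1{N_\gamma}\sum_{j\le N,\ p(j)=\gamma}U_j,\qquad U_j=h_{\alpha\gamma}(t,\bar X^i_t,\bar X^j_{t-\tau_{ij}})-A_\infty(\bar X)^{i\gamma}_t.$$
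By (2), $|U_j|\le\Lambda$. If $i,j,k$ are distinct, then $\bar X^i,\bar X^j,\bar X^k,\tau_{ij},\tau_{ik}$ are independent, by Theorem 1 and (D). Given $\bar X^i$, the variables $U_j$ and $U_k$ are therefore independent and centered. So the $U_j$ with $j\ne i$ are orthogonal, and
$$\Big\|\sum_jU_j\Big\|_2\le\Lambda+\Lambda\sqrt{N_\gamma}\le2\Lambda\sqrt{N_\gamma}.$$
This holds for all $i,\gamma,t$. Hence (5) gives $\|X^N-\bar X\|_\lambda\le n(N)^{-1/2}$, which proves (i).

(ii) We apply (5) to the sizes $N$ and $N+1$. Let $k_N$ be the number of neurons $j\le N$ in the population of neuron $N+1$. Passing from $A_N$ to $A_{N+1}$ adds one term to the averages over that population and leaves the others unchanged. By (2), any two terms of one average differ by at most $\Lambda$, so the average moves by at most $\Lambda/k_N$. Thus
$$\|X^{N+1}-X^N\|_\lambda\le\frac1{2k_N}.$$
By Cauchy–Schwarz and (i),
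$$\mathbb E|u_{N+1}^2-u_N^2|\le\|u_{N+1}-u_N\|_2\,\|u_{N+1}+u_N\|_2\le\frac{e^{2\lambda T}}{k_N\sqrt{n(N)}}.$$
The right side is summable by (G), because $n(N)\ge n(k_N)$ and the sequence $(k_N)$ takes each value at most $P$ times. Therefore
$$V=u_{N_0}^2+\sum_{N\ge N_0}|u_{N+1}^2-u_N^2|$$
is integrable. It follows that $u_N^2$ converges almost surely, and its limit is $0$ by (i). Since $u_N^2\le V$, dominated convergence for conditional expectations gives the last claim. ∎

**Corollary 1 (Propagation of chaos).** *For distinct neurons $i_1,\dots,i_l$, the law of $(X^{i_1,N},\dots,X^{i_l,N})$ converges to $m^{p(i_1)}\otimes\dots\otimes m^{p(i_l)}$. Under (G), so does its conditional law given the delays, for almost every realization of the delays.*

*Proof.* By Theorem 1, the vector $(\bar X^{i_1},\dots,\bar X^{i_l})$ has this product law and is independent of $\boldsymbol\tau$. By Theorem 2, the mean-square distance between the two vectors tends to zero. Under (G), so does their conditional mean-square distance given $\boldsymbol\tau$, almost surely. ∎

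### 3.2 Averaged convergence and location-dependent delays

The result [12, Theorem 3] concerns trajectories averaged over part of the randomness of the delays. Whenever (D) holds, it follows from Theorem 2. Indeed, let $\mathcal G$ be any σ-field for which the inputs are measurable. Then $\bar X^i$ is $\mathcal G$-measurable, and Jensen's inequality gives
$$\mathbb E\sup_t\big|\mathbb E[X^{i,N}_t\mid\mathcal G]-\bar X^i_t\big|^2\le\mathbb E[u_N^2]\le \frac{e^{2\lambda T}}{n(N)}.$$

Without translation invariance, the delays in a row are typically independent only conditionally on the location of the receiving neuron. Then (D) can fail, and (3) need not be the limit, even after averaging (Section 4.2). The limit must retain the location, as in [8], and the same proof identifies it.

Let the locations $r_i$ be independent, with laws depending only on $p(i)$, and independent of the inputs. In place of (D), suppose that $\tau_{ij}=D(r_i,r_j)$ for a measurable function $D$ with values in $[0,\tau]$.

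**Theorem 3.** *In this setting, replace the double integral in (3) by*
$$\int h_{\alpha\gamma}\big(t,\bar X^i_t,z_{t-D(r_i,r)}\big)\,\mu^\gamma(dr,dz),$$
*where $\mu^\gamma$ is the law of $(r_{j_\gamma},\bar X^{j_\gamma})$. The resulting equations have a unique solution, and both conclusions of Theorem 2 hold.*

*Proof.* Include $r_i$ in $\xi^i$ and in $\mathcal F_0$, and modify $A_\infty$ in the same way as (3). The proof of Lemma 1 is unchanged, since its bounds are uniform in the delay. Existence, uniqueness and (5) follow.

Now $A_\infty(Y)^{i\gamma}_t$ is a deterministic function of $(t,r_i,Y^i_t)$. So $\bar X^i$ is still a function of $\xi^i$, and the law of $(\xi^i,\bar X^i)$ still depends only on $p(i)$. Each $U_j$ is a function of $(\xi^i,\xi^j)$. Given $\xi^i$, the $U_j$ with $j\ne i$ are thus independent and centered. The rest of the proof of Theorem 2 is unchanged. ∎

## 4. Dynamics of two solvable networks

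In both examples $d=1$, $T=1$, $\tau=3$ and $f=g=\beta=0$. Let $S(y)=\min(1,\max(0,y))$, and give every neuron the initial path $\zeta_t=S(-1-t)$. During $[0,1]$, a connection with delay $1$ then transmits the value $0$, and a connection with delay $3$ transmits the value $1$.

### 4.1 A population of logarithmic size

Take $P=2$, $b_{11}=b_{22}=0$ and $b_{12}(x,y)=b_{21}(x,y)=S(y)$. Add the neurons in stages, so that after stage $k\ge1$ the two populations have sizes $4^k$ and $k$. Then $n(N)$ is of order $\log N$.

We use a standard construction of pairwise independent bits (see [5]). Let $\theta_0,\theta_1,\dots$ be independent fair bits. For $l\ge1$ with binary digits $l_a$, put $\varepsilon_l=\sum_al_a\theta_a \bmod 2$. These bits are fair and pairwise independent, because two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. The first $k$ of them involve only $\lfloor\log_2k\rfloor+1$ of the $\theta_a$, so they all vanish with probability at least $1/(2k)$.

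Take an independent copy $(\varepsilon^k_l)_{l\ge1}$ of this sequence for each stage $k$. If $i$ joins population 1 at stage $k$ and $j$ is the $l$-th neuron of population 2, set $\tau_{ij}=1+2\varepsilon^k_l$. Set all other delays to zero. Hypotheses (H1)–(H4) and (D) hold.

For $p(i)=1$, let $\rho_i$ be the fraction of neurons $j\le N$ of population 2 with $\tau_{ij}=3$. Then $X^{i,N}_t=\rho_it$ and $\bar X^i_t=t/2$ on $[0,1]$. Consequently, for $p(j)=2$,
$$X^{j,N}_1=\frac1{2N_1}\sum_{i\le N,\ p(i)=1}\rho_i,\qquad\bar X^j_1=\frac14.$$

The events $\{\varepsilon^k_1=\dots=\varepsilon^k_k=0\}$ are independent, and their probabilities have infinite sum. Almost surely, infinitely many of them occur. When the $k$-th occurs, at least three quarters of population 1 have $\rho_i=0$ at the end of stage $k$, and so $X^{j,N}_1\le1/8$.

Almost sure convergence therefore fails. The network is deterministic given the delays, so quenched convergence in law fails too. Mutual independence within each row does not repair this: the same argument works with independent bits if population 2 has size $\lfloor\log_2k\rfloor+1$ after stage $k$.

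### 4.2 Neurons at two sites

Take $P=1$ and $b(x,y)=S(1-x)S(y)$. Let $r_i$ equal $0$ with probability $1/3$ and $2$ with probability $2/3$, and let $\tau_{ij}=1+|r_i-r_j|$. Then $X^{i,N}_t=1-e^{-\rho_it}$ on $[0,1]$, where $\rho_i$ is the fraction of neurons $j\le N$ with $r_j\ne r_i$. The average of $X^{i,N}_1$ over $r_i$ converges almost surely to
$$1-\tfrac13e^{-2/3}-\tfrac23e^{-1/3}.$$
The averaged delay law gives mass $4/9$ to the value $3$, so equation (3) yields $\bar X^i_1=1-e^{-4/9}$. This is strictly larger, by strict convexity of the exponential. Thus [12, Theorem 3] does not hold under conditional independence alone.

## 5. Conclusion

The mean-field limit reduces to inequality (5), used twice. Comparing the sizes $N$ and $\infty$ gives the mean-square rate, and comparing the sizes $N$ and $N+1$ turns that rate into almost sure and quenched convergence. The first comparison needs only pairwise independence of the delays within a row, and the second uses no independence of the delays. We have not determined the exact growth threshold for almost sure convergence: it can fail when the smallest population has size of order $\log N$, and it always holds at size $(\log N)^{2+\varepsilon}$.

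## References

1. A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires. *Bull. Acad. Polon. Sci. Cl. III* 4 (1956), 261–264.
2. L.-P. Chaintron, A. Diez, Mean-field limits à la Tanaka and large deviations for particle systems with network interactions. arXiv:2510.04894.
3. M. Coghi, J.-D. Deuschel, P. K. Friz, M. Maurelli, Pathwise McKean–Vlasov theory with additive noise. *Ann. Appl. Probab.* 30 (2020), 2355–2392.
4. H. Davenport, P. Erdős, W. J. LeVeque, On Weyl's criterion for uniform distribution. *Michigan Math. J.* 10 (1963), 311–314.
5. M. Luby, A. Wigderson, Pairwise independence and derandomization. *Found. Trends Theor. Comput. Sci.* 1 (2006), 237–301.
6. R. Lyons, Strong laws of large numbers for weakly correlated random variables. *Michigan Math. J.* 35 (1988), 353–359.
7. H. P. McKean, Propagation of chaos for a class of non-linear parabolic equations. In *Stochastic Differential Equations*, Lecture Series in Differential Equations 7, Catholic University (1967), 41–57.
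8. S. Mehri, M. Scheutzow, W. Stannat, B. Z. Zangeneh, Propagation of chaos for stochastic spatially structured neuronal networks with delay driven by jump diffusions. arXiv:1805.01654.
9. C. Quiñinao, J. Touboul, Limits and dynamics of randomly connected neuronal networks. arXiv:1306.5175.
10. A.-S. Sznitman, Topics in propagation of chaos. In *École d'Été de Probabilités de Saint-Flour XIX – 1989*, Lecture Notes in Math. 1464, Springer (1991), 165–251.
11. H. Tanaka, Limit theorems for certain diffusion processes with interaction. In *Stochastic Analysis (Katata/Kyoto, 1982)*, North-Holland (1984), 469–488.
12. J. Touboul, Limits and dynamics of stochastic neuronal networks with random heterogeneous delays. *J. Stat. Phys.* 149 (2012), 569–597. Corrected version: arXiv:1209.2596.
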